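\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{de}[tw]{Definition}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ab}{\mathbb A}
\newcommand{\Sd}{\mathcal S}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Z}{\mathcal Z}
\newcommand{\KK}{\sigma_{\rm y}}
\newcommand{\id}{\mathbf 1}
\newcommand{\nn}{\mathbf n}
\newcommand{\ee}{\mathbf e_3}
\newcommand{\ep}{\epsilon}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf\em #1:}\hspace{1ex}}{\hfill$\Box$\par\medskip}

\title{\textbf{The Armstrong-Frederick model with Cosserat effects: sharp solvability conditions, absence of a limit load and generic uniqueness}}
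\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give sharp conditions under which the quasistatic Armstrong-Frederick model with Cosserat effects has a solution satisfying the flow rule pointwise. If tractions act on a part of the boundary, solvability is governed by a seminorm of the load. This seminorm vanishes for all continuous tractions, so that they have no limit load and need no safe-load condition, whereas a traction with a jump can lead to non-existence. For the Dirichlet problem, $L^2$-strong solutions exist for all loads if the initial backstress is below an explicit threshold. The threshold lies beyond the saturation value, in the softening range, and cannot be improved. For a dense $G_\delta$ set of loads the solution of the Dirichlet problem is unique and depends continuously on the loads. The material constants are arbitrary positive numbers.
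\end{abstract}

\section{Introduction}
In the cyclic plasticity model of Armstrong and Frederick \cite{AF} the backstress $b$ is driven by the plastic strain $p$ according to
\[
\dot b=c\,\dot p-d\,|\dot p|\,b,\qquad c,d>0 .
\]
The second term, called the recall term, makes the hardening saturate at $|b|=c/d$. It accounts for the success of the model in describing cyclic tests on metals. It also causes the analytical difficulties: the flow rule is not monotone, and bounded hardening gives no coercivity.

At a single material point the law is well posed, as was shown by Brokate and Krej\v{c}\'{\i} \cite{BK}. For the quasistatic boundary value problem, Che{\l}mi\'nski \cite{Ch} proved that limits of the Yosida approximation satisfy a reduced energy inequality. Francfort and Stefanelli \cite{FS} obtained an evolution in a rescaled time after regularizing the dependence on the backstress. A mollification is also used for other non-associated models, see \cite{FM}.

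Neff and Che{\l}mi\'nski \cite{NC} observed that a coupling with Cosserat microrotations makes perfect plasticity coercive. Che{\l}mi\'nski, Neff and Owczarek \cite{CNO} added this coupling to the Armstrong-Frederick model. Their main theorem provides, for initial backstresses $|b^0|\le c/d$, a solution in which the flow rule is replaced by an energy inequality. They left open whether the flow rule holds pointwise. In \cite{CNO2} they proved H\"older continuity of the displacement for such solutions of the planar Dirichlet problem.

In this paper we obtain the pointwise flow rule and examine how far the assumptions on the data can be taken. For mixed boundary conditions the Cosserat coupling turns out to do both more and less than one might expect. It does more, because every continuous traction can be carried, however large. This is in contrast to classical plasticity with bounded stress deviators, where a safe-load condition is required (see for example \cite{DDM}). It does less, because the estimate of $\nabla u$ by $\dv u$ and $\curl u$, which is used in \cite{CNO}, needs a boundary condition on the whole boundary. We show that the uniform estimate \cite[Theorem 5.1]{CNO} in fact fails for some bounded tractions, and we find the condition that has to be imposed instead. For the Dirichlet problem we replace $c/d$ by the optimal bound for $b^0$, and we prove weak-strong and generic uniqueness.

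Two solutions of the constitutive law satisfy a monotonicity inequality as long as they are close to each other. We stop the comparison at those material points where they separate, and we estimate what happens afterwards by the total variation in time of the strain. Roughly speaking, on a set of measure $\vartheta$ this variation exceeds that of the plastic strain by at most a factor $\log\frac1\vartheta\,\log\log\frac1\vartheta$. This is just small enough for an argument of Osgood type, as in the work of Yudovich \cite{Y}. Our estimate for the time derivatives starts from the identity used in \cite{CNO}. We also use Young measures and the div-curl lemma of Murat and Tartar \cite{Ta}, the comparison of a measure-valued solution with a strong one (compare \cite{BDS}), Gehring's self-improvement of reverse H\"older inequalities \cite{Ge}, and a rearrangement inequality of Bennett, DeVore and Sharpley \cite{BDVS}.

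\section{The Armstrong-Frederick model with Cosserat effects}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary and outer normal $\nn$, and let $t_e>0$ be arbitrary. We denote by $\Sd$ the space of symmetric trace-free $3\times3$ matrices. We write $\|\cdot\|_q$ for the $L^q$-norm in space, $\|\cdot\|=\|\cdot\|_2$, $H^1(X)=H^1(0,t_e;X)$ and $C(X)=C([0,t_e];X)$.

The unknowns are the displacement $u$, the skew-symmetric microrotation $A$, and the $\Sd$-valued fields $p$ and $b$. With
\[
e=e(u)=\dev\sym\nabla u,\qquad \sigma=2\mu(e-p),\qquad s=\sigma-b,\qquad \kappa=\lambda+\tfrac23\mu ,
\]
the system of \cite{CNO} reads
\begin{equation}\label{sys}
\begin{aligned}
\dv T&=-f,\\
T&=\sigma+\kappa(\dv u)\id+2\mu_c(\skw\nabla u-A),\\
-l_c\Delta A&=\mu_c(\skw\nabla u-A),\\
\dot p&\in\partial I_K(s),\\
\dot b&=c\,\dot p-d\,|\dot p|\,b .
\end{aligned}
\end{equation}
Here $I_K$ is the indicator function of $K=\{s\in\Sd:|s|\le\KK\}$, and $\mu,\lambda,\mu_c,l_c,\KK,c,d$ are positive constants. The boundary and initial conditions are
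\begin{equation}\label{bc}
u=g_D\ \text{on }\Gamma_D,\quad T\nn=g_N\ \text{on }\Gamma_N,\quad A=A_D\ \text{on }\partial\Omega,\quad (p,b)(0)=(p^0,b^0).
\end{equation}
In the \emph{Dirichlet problem} $\Gamma_D=\partial\Omega$. In the \emph{mixed problem} $\Gamma_D$ and $\Gamma_N$ are disjoint, non-empty, relatively open sets which cover $\partial\Omega$ up to a null set.

Put $V=\{v\in H^1(\Omega;\R^3):v=0\text{ on }\Gamma_D\}$ and define the load $\ell(t)\in V'$ by $\langle\ell,v\rangle=\int_\Omega f\cdot v+\int_{\Gamma_N}g_N\cdot v$. Let
\[
\Q(u,A;v,B)=\int_\Omega\kappa\dv u\,\dv v+2\mu_c(\skw\nabla u-A)\cdot(\skw\nabla v-B)+2l_c\nabla A\cdot\nabla B
\]
and $\Q(v,B)=\Q(v,B;v,B)$, where $B$ is always skew-symmetric. The first three equations of \eqref{sys}, together with the traction condition, mean that
\begin{equation}\label{weak}
\int_\Omega\sigma\cdot e(v)+\Q(u,A;v,B)=\langle\ell,v\rangle\qquad\text{for all }(v,B)\in V\times H^1_0 .
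\end{equation}
By Korn's inequality, \eqref{weak} and the boundary values determine $(u,A)\in H^1\times H^1$ as a bounded linear function of $p\in L^2$ and the data.

For $v\in H^1_0$ we have $\int\nabla v\cdot\nabla v^T=\int(\dv v)^2$, that is
\begin{equation}\label{null}
\|e(v)\|^2=\|\skw\nabla v\|^2+\tfrac23\|\dv v\|^2 .
\end{equation}
Hence $\Q$ is coercive on $H^1_0\times H^1_0$, and the numbers
\begin{equation}\label{m}
m=\inf_{v,B\in H^1_0,\ v\ne0}\frac{\Q(v,B)}{\|e(v)\|^2},\qquad h=\frac{2\mu m}{2\mu+m},\qquad \beta_*=\frac{c+h}{d}
\end{equation}
are positive. Taking $v=\nabla\varphi$ with $\varphi\in C_c^\infty$ and $B=0$, and then a divergence-free $v\in C_c^\infty$ with $B$ a small positive multiple of $\skw\nabla v$, we find
\begin{equation}\label{mle}
m\le\tfrac32\kappa,\qquad m<2\mu_c .
\end{equation}
The number $h$ is chosen so that
\begin{equation}\label{h}
2\mu|e-p|^2+m|e|^2\ge h|p|^2\qquad\text{for all }e,p\in\Sd .
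\end{equation}

\section{Main results}
We always assume that
\begin{equation}\label{data}
\ell\in H^1(V'),\qquad g_D,\ A_D\ \text{are traces of}\ w,\ \hat A\in H^1(H^1(\Omega)),
\end{equation}
\begin{equation}\label{init}
p^0\in L^2(\Omega;\Sd),\qquad b^0\in L^\infty(\Omega;\Sd),\qquad|\sigma^0-b^0|\le\KK\ \text{a.e.},
\end{equation}
where $\sigma^0$ is obtained from \eqref{weak} at $t=0$ with $p=p^0$.

\begin{de}\label{def}
{\rm(strong solution)}\\
We call $(u,A,p,b)\in H^1(W^{1,1}\times H^1\times L^1\times L^1)$ a strong solution if $T\in H^1(L^2)$, equation \eqref{weak} and the Dirichlet conditions hold for all $t$, the initial conditions hold, and the last two relations of \eqref{sys} hold almost everywhere in $\Omega\times(0,t_e)$. It is an $L^2$-strong solution if it belongs to $H^1(H^1\times H^1\times L^2\times L^2)$.
\end{de}

We say that $\rho\in L^2(\Omega;\R^{3\times3})$ represents $\ell\in V'$ if $\int_\Omega\rho\cdot\nabla v=\langle\ell,v\rangle$ for all $v\in V$. The field $\rho$ need not be symmetric. With infima taken over all such $\rho$, put
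\[
\Lambda(\ell)=\inf\|\dev\sym\rho\|_\infty,\qquad \|\ell\|_{\Z}=\inf\big(\|\rho\|+\|\dev\sym\rho\|_\infty\big).
\]
Then $\Z=\{\ell:\Lambda(\ell)<\infty\}$ is a Banach space, and $\Lambda$ is a continuous seminorm on it.

\begin{tw}\label{mixed}
{\rm(Main existence result for the mixed problem)}\\
Assume \eqref{data}, \eqref{init} and $|b^0|\le c/d$.
\begin{enumerate}
\item[(a)] If $\ell\in H^1(\Z)$ and
\begin{equation}\label{safe}
\Lambda(\ell(t))<\KK+\frac cd\qquad\text{for all }t\in[0,t_e],
\end{equation}
then there exists a strong solution. It satisfies $u\in H^1(H^1(\Omega'))$ for every open $\Omega'\subset\Omega$ with $\overline{\Omega'}\subset\Omega\cup\Gamma_D$. Conversely, if a strong solution exists, then $\Lambda(\ell(t))\le\KK+c/d$ for all $t$.
\item[(b)] If $f\in H^1(L^3(\Omega))$ and $g_N\in H^1(C(\overline{\Gamma}_N))$, then $\ell\in H^1(\Z)$ and $\Lambda(\ell(t))=0$ for all $t$. Thus a strong solution exists for such loads of any size.
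\item[(c)] For $f=0$ there is a bounded traction with $0<\Lambda(\ell)<\infty$, and there is a traction which belongs to $L^q(\Gamma_N)$ for all $q<\infty$ and has $\Lambda(\ell)=\infty$.
\item[(d)] If $\Omega$ is a ball, there are data satisfying the assumptions of (a), with time-independent $f\in L^2$ and $g_N\in L^\infty$, for which no $L^2$-strong solution exists.
\end{enumerate}
\end{tw}

Let $\ell_1$ be the first load in (c), take $\ell(t)=t\ell_1$, and let all other data vanish. A strong solution exists if $t_e<(\KK+c/d)/\Lambda(\ell_1)$, and none exists if $t_e$ is larger than this number. These data satisfy the assumptions of \cite{CNO}. For large $t_e$ the estimate \cite[Theorem 5.1]{CNO} cannot hold for them, since in the limit it would give a stress which represents $\ell(t)$ and has $|\dev\sym T|\le\KK+c/d$. Part (d) shows that the weaker integrability near $\Gamma_N$ in (a) cannot be avoided.

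\begin{tw}\label{dir}
{\rm(Main existence result for the Dirichlet problem)}
\begin{enumerate}
\item[(a)] If \eqref{data} and \eqref{init} hold and $\|b^0\|_\infty<\beta_*$, then there exists an $L^2$-strong solution. Every sequence of Yosida approximations with $\nu\to0$ has a subsequence which converges to such a solution in $C(H^1\times H^1\times L^2\times L^2)$.
\item[(b)] There are a smooth $f$ and initial data satisfying \eqref{init} and $\|b^0\|_\infty=\beta_*$ such that, for $g_D=0$ and $A_D=0$, no $L^2$-strong solution exists for any $t_e>0$.
\end{enumerate}
\end{tw}

Note that $\beta_*>c/d$, and that the material can soften where $|b|>c/d$. If the data are Lipschitz in time, so is the solution, by \eqref{rateD} with $\nu=0$. If in addition $A_D$ is Lipschitz with values in $H^{3/2}(\partial\Omega)$, then $A$ is Lipschitz with values in $H^2(\Omega)$. This is the regularity required in \cite[Definition 3.1]{CNO}.

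\begin{tw}\label{uni}
{\rm(Uniqueness)}\\
Consider the Dirichlet problem under the assumptions of Theorem \ref{dir}(a).
\begin{enumerate}
\item[(a)] If an $L^2$-strong solution satisfies $\int_0^{t_e}\|e(\dot u)\|_\infty\,dt<\infty$, then it is the only $L^2$-strong solution.
\item[(b)] Fix $A_D$, $p^0$, $b^0$, $f(0)$ and $g_D(0)$. Let $\mathfrak D$ be the closed affine subspace of all $(f,g_D)\in H^1(H^{-1}(\Omega))\times H^1(H^{1/2}(\partial\Omega))$ with these values at $t=0$. The loads with exactly one $L^2$-strong solution form a dense $G_\delta$ subset of $\mathfrak D$. If a sequence in $\mathfrak D$ converges to such a load, then any corresponding $L^2$-strong solutions converge in $C(H^1\times H^1\times L^2\times L^2)$ to its solution.
\end{enumerate}
\end{tw}

We do not claim uniqueness for every load. We also do not decide the case of equality in \eqref{safe}, or whether the solutions in Theorem \ref{mixed}(b) are $L^2$-strong up to $\Gamma_N$.

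The proofs are organized as follows. Section 4 treats the Yosida approximation. Sections 5 and 6 contain the two estimates which replace monotonicity, and Section 7 combines them into a compactness theorem. The main theorems are proved in Section 8.

\section{Existence for the Yosida approximation}
In Sections 4--7 we put
\[
\beta=\max\{c/d,\|b^0\|_\infty\}<\beta_*,\qquad H_0=c-d\beta\in(-h,0].
\]
We first look at one material point. For $\nu\ge0$, a \emph{$\nu$-path} is a triple $(e,p,b)\in H^1(0,t_e;\Sd^3)$ such that, with $\sigma=2\mu(e-p)$ and $s=\sigma-b$,
\begin{equation}\label{path}
\dot p\in\partial I_K(s-\nu\dot p),\qquad\dot b=c\dot p-d|\dot p|b,\qquad|b(0)|\le\beta,\quad|s(0)|\le\KK .
\end{equation}
The inclusion means that $|s-\nu\dot p|\le\KK$ and $(s-\nu\dot p)\cdot\dot p=\KK|\dot p|$. For $\nu>0$ it is the Yosida approximation $\nu\dot p=s-\Pi s$, where $\Pi$ is the projection onto $K$. In this case $\dot p\in H^1$ and $\dot p(0)=0$.

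\begin{lem}\label{paths}
(a) Every $\nu$-path satisfies $|b|\le\beta$, $|\sigma-\nu\dot p|\le\KK+\beta$ and
\begin{equation}\label{rate}
\frac\nu2\frac{d}{dt}|\dot p|^2+H|\dot p|^2=\dot\sigma\cdot\dot p,\qquad H=c-d\,b\cdot\frac{\dot p}{|\dot p|}\in[H_0,c+d\beta],
\end{equation}
where $H=c$ if $\dot p=0$. For $\nu=0$ we have $|\dot p|+|\dot b|\le C|\dot e|$.\\
(b) Let $\nu_k\to0$. Suppose that $\nu_k$-paths and the functions $\xi^k=\int_0^t|\dot p^k|$ converge weakly in $H^1$ to $(e,p,b)$ and $\xi$. Then $(e,p,b)$ is a $0$-path and $\dot\xi=|\dot p|$.\\
(c) For every $e\in H^1(0,t_e;\Sd)$ and all initial values allowed in \eqref{path} there is a $0$-path.
\end{lem}
\begin{pf}
(a) The bounds follow from $\frac12\frac d{dt}|b|^2\le|\dot p||b|(c-d|b|)$. For $\nu>0$ the function $\frac\nu2|\dot p|^2=\frac1{2\nu}\operatorname{dist}(s,K)^2$ has the derivative $\dot p\cdot\dot s$. For $\nu=0$ we have $\dot p\cdot\dot s=0$, because $s\cdot\dot s=0$ a.e.\ on $\{|s|=\KK\}$. Since $\dot p\cdot\dot b=H|\dot p|^2$, we obtain \eqref{rate}. The last claim follows from $\dot\sigma=2\mu(\dot e-\dot p)$ and $2\mu+H_0>0$.

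(b) The paths converge uniformly, and $\nu_k\dot p^k\to0$ in $L^2$. Hence $|s|\le\KK$, $|\dot p|\le\dot\xi$ and $\dot b=c\dot p-d\dot\xi b$. Passing to the limit in $\KK\dot\xi^k=s^k\cdot\dot p^k-\nu_k|\dot p^k|^2$ gives $\KK\dot\xi=s\cdot\dot p\le\KK|\dot p|$, so equality holds.

(c) For $\nu>0$, \eqref{path} is an ordinary differential equation with a locally Lipschitz right-hand side. By \eqref{rate} its solution is bounded in $H^1$ independently of $\nu$, and we apply (b).
\end{pf}

By a \emph{$\nu$-solution} we mean $(u,A,p,b)\in H^1(H^1\times H^1\times L^2\times L^2)$ which satisfies \eqref{weak} and the Dirichlet and initial conditions, and for which $(e(u),p,b)(x,\cdot)$ is a $\nu$-path for a.e.\ $x$. The $0$-solutions are the $L^2$-strong solutions. For $\nu>0$ we get the Yosida approximations of \cite{CNO}.

\begin{tw}\label{yos}
For every $\nu>0$ there is exactly one $\nu$-solution.
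\end{tw}
\begin{pf}
Given $P\in C(L^2(\Omega;\Sd))$, put $p=p^0+\int_0^tP$. Determine $(u,A)$ from \eqref{weak}, and $b$ from the linear equation $\dot b=cP-d|P|b$ with $b(0)=b^0$. Then $|b|\le\beta$. For two such functions $P_1,P_2$ we have $\frac d{dt}|b_1-b_2|\le(c+d\beta)|P_1-P_2|$, and therefore
\[
\|s_1(t)-s_2(t)\|\le C\int_0^t\|P_1-P_2\| .
\]
So some power of the map $P\mapsto\nu^{-1}(s-\Pi s)$ is a contraction of $C(L^2)$. Its fixed point gives the solution.
\end{pf}

\begin{tw}\label{energy}
{\rm(Energy estimate)}\\
Under the assumptions of Theorem \ref{dir}(a), or of the existence part of Theorem \ref{mixed}(a), all $\nu$-solutions, $\nu\ge0$, satisfy
\[
\sup_t\nu\|\dot p\|^2+\int_0^{t_e}\big(\|\dot T\|^2+\|\dot A\|_{H^1}^2+\|\dot u\|_{W^{1,1}}^2\big)dt\le C,\qquad\int_0^{t_e}\|\dot u\|^2_{H^1(\Omega')}dt\le C(\Omega')
\]
whenever $\overline{\Omega'}\subset\Omega\cup\Gamma_D$. The constants do not depend on $\nu$. In the Dirichlet problem we may take $\Omega'=\Omega$, and the constants are uniform for data which are bounded in the norms of \eqref{data}.
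\end{tw}
\begin{pf}
Put
\[
Y^2=\frac1{2\mu}\|\dot\sigma\|^2+\Q(\dot u,\dot A),\qquad\Theta=\|\dot w\|_{H^1}+\|\partial_t\hat A\|_{H^1}+\|\dot\ell\|_* ,
\]
where $\|\cdot\|_*$ is the norm of $V'$ in the Dirichlet problem and of $\Z$ in the mixed problem. Then $\Theta\in L^2(0,t_e)$. From the definition of $\Q$ and Poincar\'e's inequality,
\begin{equation}\label{Y}
\|\dot T\|\le CY,\qquad\|\dot A\|_{H^1}+\|\nabla\dot u-\dot p\|\le C(Y+\Theta).
\end{equation}
We differentiate \eqref{weak} in time, test with $(\dot u-\dot w,\dot A-\partial_t\hat A)$ and use \eqref{rate}:
\begin{equation}\label{basic}
\frac\nu2\frac d{dt}\|\dot p\|^2+\int_\Omega H|\dot p|^2+Y^2\le CY\Theta+\langle\dot\ell,\dot u-\dot w\rangle .
\end{equation}

{\bf Step 1: the Dirichlet problem.} The coercivity of $\Q$ gives $\|\dot u\|_{H^1}\le C(Y+\Theta)$, and \eqref{m}, \eqref{h} give $h\|\dot p\|^2\le(Y+C\Theta)^2$. Since $H\ge H_0>-h$, we conclude from \eqref{basic} that
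\begin{equation}\label{rateD}
\nu\frac d{dt}\|\dot p\|^2+\Big(1+\frac{H_0}h\Big)Y^2\le C\Theta^2 .
\end{equation}
Integration in time proves the assertion.

{\bf Step 2: the mixed problem.} Now $0\le H\le2c$. Put $Y_1^2=Y^2+\int_\Omega H|\dot p|^2$. By \eqref{safe} and the compactness of $\ell([0,t_e])$ in $\Z$, there are $\alpha,C>0$ such that each $\ell(t)$ is represented by some $\rho$ with
\[
\|\rho\|\le C,\qquad|\dev\sym\rho|\le\KK+c/d-\alpha .
\]
From $\int_\Omega(T-\rho)\cdot\nabla(\dot u-\dot w)=0$ and \eqref{Y} we get
\[
\int_\Omega(\sigma-\rho)\cdot\dot p\le C(1+\|T\|)(Y+\Theta).
\]
Moreover $\sigma\cdot\dot p\ge\KK|\dot p|+b\cdot\dot p=(\KK+c/d-H/d)|\dot p|$ and $\int_\Omega H|\dot p|\le CY_1$. Hence
\begin{equation}\label{L1}
\|\dot p\|_1\le C(1+\|T\|)(Y_1+\Theta).
\end{equation}
By the definition of the norm in $\Z$ and \eqref{Y}, $\langle\dot\ell,\dot u-\dot w\rangle\le C\Theta(\|\dot p\|_1+Y+\Theta)$. Thus \eqref{basic} yields
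\[
\nu\frac d{dt}\|\dot p\|^2+Y_1^2\le C\Theta^2(1+\|T\|^2)\le C\Theta^2\Big(1+\int_0^tY_1^2\Big).
\]
Gronwall's lemma, \eqref{Y}, \eqref{L1} and Poincar\'e's inequality give the first estimate.

For the second one let $v=\dot u-\dot w$, and let $\psi$ be a smooth function equal to $1$ on $\Omega'$ and to $0$ near $\partial\Omega\setminus\Gamma_D$. Then $\psi^2v\in H^1_0$, so \eqref{null} and \eqref{Y} give $\|\nabla(\psi^2v)\|\le C(Y+\Theta+\|\psi v\|)$. Since
\[
\|\psi v\|^2\le\|\psi^2v\|_3\|v\|_{3/2}\le C\|\nabla(\psi^2v)\|\,\|v\|_{W^{1,1}},
\]
we obtain $\|\nabla(\psi^2v)\|\le C(Y+\Theta+\|v\|_{W^{1,1}})$.
\end{pf}

\section{Estimates for the total variation in time}
For a function $G\ge0$ on a measure space let $G^*$ be its decreasing rearrangement, and let $G^{**}(r)=\frac1r\int_0^rG^*$ for $r>0$. On a probability space $G^*=0$ on $[1,\infty)$. The map $G\mapsto G^{**}$ is subadditive, $G^{**}(r)\le r^{-1/2}\|G\|_2$, and the integral of $G$ over a set of measure at most $r$ is at most $rG^{**}(r)$. Multiplying $r$ by a fixed factor changes $G^{**}(r)$ by at most a fixed factor.

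We write $(G)_B$ for the mean over $B$, $M$ for the uncentred maximal operator in $\R^3$, and
\[
\Ab U=2\mu\dev\sym U+\kappa(\tr U)\id+2\mu_c\skw U .
\]
The following classical facts will be used.
\begin{enumerate}
\item[(F1)] On $\R^3$ one has $C^{-1}G^{**}\le(MG)^*\le CG^{**}$ \cite[Ch.~3, Theorem 3.8]{BS}.
\item[(F2)] On the unit cube, let $G^\#(x)$ be the supremum of the mean oscillations of $G$ over the subcubes containing $x$. Then $-r\frac d{dr}G^{**}(r)=G^{**}(r)-G^*(r)\le C(G^\#)^*(r)$ for a.e.\ $r\in(0,\frac16)$ (\cite{BDVS}, \cite[Ch.~5, Theorem 7.3]{BS}).
\item[(F3)] Let $D$ be a bounded smooth domain. Put $S\Phi=\nabla z$, where $z\in H^1_0(D)$ solves $\dv(\Ab\nabla z-\Phi)=0$. Then $S$ is bounded on $L^2(D)$ and of weak type $(1,1)$. Off the diagonal it has a kernel $k$ with $|k(x,y)|\le C|x-y|^{-3}$ and $|\nabla k(x,y)|\le C|x-y|^{-4}$. The kernel bounds follow from the estimates for Green's matrices \cite{DM} and local elliptic regularity up to the boundary. The weak type bound then follows from Calder\'on-Zygmund theory \cite{CW}.
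\end{enumerate}

\begin{tw}\label{tv}
{\rm(rearrangement estimates)}\\
Let $D$ be a bounded smooth domain, $Q\subset D$ a bi-Lipschitz image of an open cube, $I=[t_1,t_2]\subset[0,t_e]$ and $\nu\ge0$. Let $v\in L^2(I;H^1(D))$, and assume that either $v(t)\in H^1_0(D)$ for a.e.\ $t$, or $\overline Q\subset D$. Let $P,F,\omega\in L^2(D\times I)$ and $g\in L^1(I)$, where $P$ is $\Sd$-valued, $\nu P\in H^1(I;L^2)$ and $\omega\ge0$. Suppose that
\begin{gather}
\dv(\Ab\nabla v-2\mu P-F)=0,\qquad|F|\le g+\omega,\qquad\|\nabla v\|+\|P\|+\|F\|\le g,\label{tv1}\\
\frac\nu2\partial_t|P|^2+H_0|P|^2\le2\mu P\cdot(e(v)-P)+g|P| .\label{tv2}
\end{gather}
Put
\[
a=\int_Ig,\quad X=a+\int_I|P|\,dt,\quad G=X+\int_I|\nabla v|\,dt,\quad W=\|\omega\|_{L^2(I)}+\nu|P(t_1)| .
\]
Then for $0<r\le1$ and every continuous function $\ep:(0,1]\to(0,\frac12]$,
\begin{align}
(G^2|_Q)^{**}(r)^{1/2}&\le CG^{**}(r)+Cr^{-1/2}\|W\|,\label{R1}\\
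(G|_Q)^{**}(r)&\le Ca+C\int_r^1\Big(\ep\,G^{**}+\log\frac1\ep\,X^{**}\Big)\frac{dr'}{r'}+Cr^{-1/2}\|W\| .\label{R2}
\end{align}
The rearrangements refer to normalized Lebesgue measure, on $Q$ on the left and on $D$ on the right. The constant depends only on $D$, $Q$, $t_e$, $H_0+h$ and the material constants.
\end{tw}
\begin{pf}
We extend all functions of $x$ by zero outside $D$. Put $\Xi=|\nabla v|+|P|$ and $M_0=a+(MW^2)^{1/2}$.

{\bf Step 1:} We claim that every ball $B$ with centre in $Q$ satisfies
\begin{equation}\label{RH}
\int_I(\Xi^2)_B^{1/2}\,dt\le C\inf_B\,(MG+M_0).
\end{equation}
If the radius is bounded below, this follows from the last condition in \eqref{tv1}. A small ball either satisfies $2B\subset D$, or it lies in a ball of three times its radius centred on $\partial D$. The latter occurs only in the case $v\in H^1_0$. It is therefore enough to consider small balls $B=B_R$ with $2B\subset D$ or with centre on $\partial D$.

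Let $R\le R_1<R_2\le2R$, and let $\phi$ be a cut-off function for $B_{R_1}$ in $B_{R_2}$. Let $\bar v=(v)_{B_{R_2}}$ for an interior ball and $\bar v=0$ for a boundary ball. In both cases $\|v-\bar v\|_{L^2(B_{R_2})}\le C\|\nabla v\|_{L^{6/5}(B_{R_2})}$. Put $z=\phi(v-\bar v)\in H^1_0(D)$ and $\Sigma=\Ab\nabla v-2\mu P-F$. For all $\psi\in H^1_0(D)$,
\[
\int(\Ab\nabla z-2\mu\phi P)\cdot\nabla\psi=\int\big(\Ab((v-\bar v)\otimes\nabla\phi)+\phi F\big)\cdot\nabla\psi-\int\Sigma\cdot(\psi\otimes\nabla\phi).
\]
Since $\|\psi\|_6\le C\|\nabla\psi\|$, it follows that $\|\phi\nabla v-S(2\mu\phi P)\|\le CN$, where
\[
N(t)=\frac{\|\Xi\|_{L^{6/5}(B_{R_2})}+R\,\|g+\omega\|_{L^2(2B)}}{R_2-R_1}.
\]
Let $\tilde e=\dev\sym S(2\mu\phi P)$ and $y=\|\phi P\|$. We test the equation defining $S(2\mu\phi P)$ with its solution. By \eqref{null} and \eqref{mle}, $2\mu\int(\tilde e-\phi P)\cdot\tilde e\le-m\|\tilde e\|^2$. Hence, by \eqref{h},
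\[
2\mu\int\phi P\cdot(\tilde e-\phi P)\le-m\|\tilde e\|^2-2\mu\|\tilde e-\phi P\|^2\le-hy^2 .
\]
Multiplying \eqref{tv2} by $\phi^2$ and integrating, we get $\frac\nu2(y^2)'+(H_0+h)y^2\le CNy$. We divide by $y$; for $\nu>0$ note that $y'=0$ a.e.\ on $\{y=0\}$. This gives $\int_Iy\le C\nu y(t_1)+C\int_IN$. Also $\|\phi\nabla v\|\le C(y+N)$.

Now put $\Psi(R')=\int_I\|\Xi\|_{L^2(B_{R'})}dt$. From $\|\Xi\|_{6/5}\le\|\Xi\|_1^{2/3}\|\Xi\|_2^{1/3}$ on $B_{R_2}$ and Young's inequality,
\[
\Psi(R_1)\le\frac12\Psi(R_2)+C\Big(\frac R{R_2-R_1}\Big)^{3/2}R^{3/2}\Big((G)_{2B}+a+(W^2)_{2B}^{1/2}\Big).
\]
The usual iteration over the radii \cite[Lemma 6.1]{Gi} removes the term $\frac12\Psi(R_2)$ and gives \eqref{RH}.

{\bf Step 2:} By Minkowski's inequality, $(G^2)_B^{1/2}$ is bounded by the right-hand side of \eqref{RH}. Any ball which meets $Q$ is contained in a ball of twice its radius centred in $Q$. Therefore $M(G^21_Q)^{1/2}\le C(MG+M_0)$ on $\R^3$. By (F1) we have $M_0^*(r)\le a+Cr^{-1/2}\|W\|$. Since $G\ge a$ on $D$, another application of (F1) gives \eqref{R1}.

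{\bf Step 3:} Put $\Phi=2\mu P+F$. The difference $\nabla v-S\Phi$ vanishes if $v\in H^1_0$. Otherwise it is the gradient of a solution of $\dv\Ab\nabla z=0$, so that it is bounded on $Q$ by $Cg(t)$.

Let $B$ have centre $x_B\in Q$, let $0<\ep\le\frac12$ be a number, and put $c_B(t)=S(\Phi1_{D\setminus2B})(x_B)$. By the kernel bounds, $|S(\Phi1_{D\setminus2B})-c_B|\le C\sum_{j\ge1}2^{-j}(|\Phi|)_{2^jB}$ on $B\cap D$. To estimate $S(P1_{2B})$ on $B\cap D$, we integrate the rearrangement of its modulus over $(0,|B|)$. We use the $L^2$-bound on $(0,\ep^2|B|)$ and the weak type bound on $(\ep^2|B|,|B|)$. For $S(F1_{2B})$ we use only the $L^2$-bound. Altogether,
\[
\frac1{|B|}\int_{B\cap Q}|\nabla v-c_B|\le C\Big(\ep(|P|^2)_{2B}^{1/2}+\log\frac1\ep\,(|P|)_{2B}+(|F|^2)_{2B}^{1/2}+\sum_{j\ge1}2^{-j}(|\Phi|)_{2^jB}+g\Big).
\]
We integrate over $I$ and apply \eqref{RH} to the first term. Since $\big|G-\int_I|c_B|\big|\le X+\int_I|\nabla v-c_B|$, we obtain
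\[
\frac1{|B|}\int_{B\cap Q}\Big|G-\int_I|c_B|\,dt\Big|\le C\inf_B\Big(\ep MG+\log\frac1\ep\,MX+M_0\Big).
\]
Pull $G|_Q$ back to the unit cube. The image of each subcube lies in a ball of comparable measure centred in $Q$. So (F1) shows that the sharp function of the pull-back satisfies
\[
(G^\#)^*(r)\le C\Big(\ep\,G^{**}(r)+\log\frac1\ep\,X^{**}(r)+r^{-1/2}\|W\|\Big),\qquad0<r\le1 .
\]
Here we may take $\ep=\ep(r)$. Integrating (F2) and using $(G)_Q\le Ca$ we arrive at \eqref{R2}.
\end{pf}

\section{A comparison theorem}
We now compare two families of $0$-paths indexed by a probability space. Later this space will be either $\Omega$ or a space of paths equipped with a Young measure. Differences are denoted by $\delta e=e-\bar e$, $\delta\sigma=\sigma-\bar\sigma$, and so on.

\begin{tw}\label{comp}
{\rm(comparison)}\\
Let $(e,p,b)$ and $(\bar e,\bar p,\bar b)$ be random $0$-paths in $L^2(\PP;H^1(0,t_e))$ with equal initial values. Suppose that there are $g\in L^1(0,t_e)$ and $C_0\ge1$ with the following properties.
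\begin{enumerate}
\item[(i)] Almost surely, $|\dot{\bar e}|+|\dot{\bar p}|\le g$ a.e.\ in $(0,t_e)$.
\item[(ii)] For all $t$,\quad $m\,\E|\delta e(t)|^2\le-2\,\E\int_0^t\delta\sigma\cdot\delta\dot e\le C_0\,\E|\delta e(t)|^2$.
\item[(iii)] For every closed interval $I\subset[0,t_e]$, with $a=\int_Ig$ and $X=a+\int_I|\dot p|$, there is a square integrable $G\ge X+\int_I|\dot e|$ such that
\begin{align}
(G^2)^{**}(r)^{1/2}&\le C_0G^{**}(r),\label{G1}\\
G^{**}(r)&\le C_0a+C_0\int_r^1\Big(\ep\,G^{**}+\log\frac1\ep\,X^{**}\Big)\frac{dr'}{r'}\label{G2}
\end{align}
for $0<r\le1$ and all continuous $\ep:(0,1]\to(0,\frac12]$.
\end{enumerate}
Then the two paths coincide almost surely.
\end{tw}

Taking $r=1$ shows that $(\E G^2)^{1/2}\le C_0^2a$. For the proof we need two lemmas. On an interval $I=[t_1,t_2]$ we put
\begin{gather*}
\zeta(t)=\int_{t_1}^t(|\dot p|-|\dot{\bar p}|),\qquad\Delta^2=|\delta e|^2+|\delta p|^2+|\delta b|^2+\zeta^2,\\
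\mathcal W(t)=\frac1{4\mu}|\delta\sigma(t)|^2+\frac m2|\delta e(t)|^2+\int_{t_1}^t\delta\sigma\cdot\delta\dot p,\qquad J(t)=\Delta(t_1)^2+\int_{t_1}^tg\,\zeta^2 .
\end{gather*}
The point of the first lemma is that the coefficient $g$ in $J$ involves only the barred path.

\begin{lem}\label{local}
There are constants $\ep_0\in(0,1)$ and $c_0,C>0$ with the following property. If two $0$-paths satisfy $|\dot{\bar e}|+|\dot{\bar p}|\le g$, $\int_Ig\le\ep_0$, and $\Delta\le\ep_0$ on $[t_1,t]$, then
\[
c_0\Delta(t)^2\le\mathcal W(t)+CJ(t).
\]
\end{lem}
\begin{pf}
All integrals are over $[t_1,t]$, and the constants do not depend on $\ep_0$ until it is fixed at the end. Put $n=s/\KK$ and $\chi=cn-db$, so that $\dot p=|\dot p|n$ and $\dot b=|\dot p|\chi$. Define $\bar n,\bar\chi$ in the same way, and let $\bar H=\bar\chi\cdot\bar n$. These three barred functions are bounded, and their derivatives are bounded by $Cg$. Let
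\[
\mathcal D=\int|\dot p||\delta n|^2,\qquad\mathcal R=J(t)+\ep_0\big(\mathcal D+\zeta(t)^2\big).
\]
If $|n|=1$, then $n\cdot\delta n\ge\frac12|\delta n|^2$, because $|\bar n|\le1$. Similarly $\bar n\cdot\delta n\le0$ if $|\bar n|=1$. Hence
\begin{equation}\label{diss}
\int\delta s\cdot\delta\dot p\ge\frac{\KK}2\mathcal D .
\end{equation}
From $|\dot p|=\dot\zeta+|\dot{\bar p}|$ we get
\begin{equation}\label{cubic}
\int|\dot p|\le2\ep_0,\qquad\int|\dot p|\zeta^2\le\frac13\zeta(t)^3+\int g\zeta^2\le\mathcal R .
\end{equation}
The functions $q_1=\delta p-\zeta\bar n$ and $q_2=\delta b-\zeta\bar\chi$ satisfy
\[
\dot q_1=|\dot p|\,\delta n-\zeta\dot{\bar n},\qquad\dot q_2=|\dot p|(c\,\delta n-d\,q_2-d\,\zeta\bar\chi)-\zeta\dot{\bar\chi}.
\]
Thus $\frac d{dt}|q_i|\le C|\dot p|(|\delta n|+|\zeta|)+Cg|\zeta|$. The Cauchy-Schwarz inequality and \eqref{cubic} give
\begin{equation}\label{q}
\sup_{[t_1,t]}(|q_1|^2+|q_2|^2)\le C\mathcal R,\qquad\int(|\dot p|+g)(\zeta^2+|q_2|^2)\le C\mathcal R .
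\end{equation}
Since $\delta\dot p=\dot\zeta\bar n+|\dot p|\delta n$ and $\delta b=\zeta\bar\chi+q_2$,
\[
\delta b\cdot\delta\dot p=\frac d{dt}\Big(\frac12\bar H\zeta^2+\zeta\,q_2\cdot\bar n\Big)-\frac12\dot{\bar H}\zeta^2-\zeta(\dot q_2\cdot\bar n+q_2\cdot\dot{\bar n})+|\dot p|\,\delta b\cdot\delta n .
\]
The last three terms are bounded in modulus by
\[
C|\dot p||\delta n|(|\zeta|+|q_2|)+C(|\dot p|+g)(\zeta^2+|q_2|^2).
\]
Using \eqref{q} and $|\zeta(t)|+\sqrt{\mathcal D}\le2\sqrt{\mathcal R/\ep_0}$ we find
\begin{equation}\label{bp}
\int\delta b\cdot\delta\dot p\ge\frac12\bar H(t)\zeta(t)^2-C\mathcal R/\sqrt{\ep_0}.
\end{equation}

If $\zeta(t)\ne0$, one of the paths has touched the yield surface during $[t_1,t]$. Then $|\bar n(t)|\ge1-C\ep_0$, and so $\bar H(t)=c|\bar n|^2-d\,\bar b\cdot\bar n\ge H_0-C\ep_0$. Whether or not $\zeta(t)$ vanishes, it follows with \eqref{q} that at time $t$
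\[
\bar H\zeta^2\ge H_0\zeta^2-C\mathcal R,\qquad\big||\delta p|^2-\zeta^2\big|\le C\mathcal R/\sqrt{\ep_0},\qquad|\delta b|^2\le C(\zeta^2+\mathcal R).
\]
Together with \eqref{diss} and \eqref{bp} this gives
\[
\mathcal W(t)\ge\mu|\delta e-\delta p|^2+\frac m2|\delta e|^2+\frac{H_0}2|\delta p|^2+\frac{\KK}2\mathcal D-C\mathcal R/\sqrt{\ep_0}.
\]
By \eqref{h} and $H_0>-h$, the quadratic form in $(\delta e,\delta p)$ is positive definite. Hence, for some $c'>0$,
\[
\mathcal W(t)\ge c'\big(\Delta(t)^2+\mathcal D\big)-C\sqrt{\ep_0}\big(\mathcal D+\zeta(t)^2\big)-CJ(t)/\sqrt{\ep_0}.
\]
It remains to fix $\ep_0$ sufficiently small.
\end{pf}

For $\vartheta>0$ let $l=3+\max\{0,\log\frac1\vartheta\}$ and $L(\vartheta)=l\log l$. The function $L\ge1$ is non-increasing.

\begin{lem}\label{tail}
Let $a,X,G$ be as in (iii). Suppose that $X\le2a+X_1+G1_{\mathcal F}$, where $X_1\ge0$, $\E X_1^2\le\vartheta$ and $\PP(\mathcal F)\le\vartheta$. Then for every $\eta>0$
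\[
G^{**}(\vartheta)\le\eta+C(\eta,C_0)\,a\,L(\vartheta).
\]
\end{lem}
\begin{pf}
Let $N\ge2$ be a number to be chosen below. If $N\vartheta>1$, then $G^{**}(\vartheta)\le\E G/\vartheta\le C_0Na$. So assume that $N\vartheta\le1$.

Put $\varphi(r)=\int_0^r(G^*)^2$ and $\gamma=1/(4C_0^2)$. Splitting $\int_0^rG^*$ at $\gamma r$ in \eqref{G1}, we get
\[
\varphi(r)^{1/2}\le\tfrac12\varphi(r)^{1/2}+C_0\big(\varphi(r)-\varphi(\gamma r)\big)^{1/2},
\]
that is, $\varphi(\gamma r)\le(1-\gamma)\varphi(r)$ for $r\le1$. Iterating this and using \eqref{G1} again, we find $\alpha=\alpha(C_0)>0$ such that
\begin{equation}\label{geh}
G^{**}(\vartheta)\le(\varphi(\vartheta)/\vartheta)^{1/2}\le CN^{\frac12-\alpha}G^{**}(N\vartheta).
\end{equation}

For $r\ge\vartheta$ the assumption on $X$ implies
\[
X^{**}(r)\le2a+(\vartheta/r)^{1/2}\big(1+G^{**}(\vartheta)\big).
\]
We use \eqref{G2} with $\ep(r)=\max\{1/l,\vartheta/r\}$ on $[N\vartheta,1]$. There $\int\ep\,dr/r\le2$ and $\log\frac1\ep\le\min\{\log l,\log(r/\vartheta)\}$. Gronwall's lemma gives
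\[
G^{**}(N\vartheta)\le Ca\,l\log l+C\big(1+G^{**}(\vartheta)\big)\int_N^\infty y^{-3/2}\log y\,dy .
\]
By \eqref{geh},
\[
G^{**}(\vartheta)\le CN^{1/2}aL(\vartheta)+CN^{-\alpha}\log N\,\big(1+G^{**}(\vartheta)\big).
\]
Now choose $N$ large, depending only on $\eta$ and $C_0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{comp}]
Put $E(t)=\E(|\delta e|^2+|\delta p|^2+|\delta b|^2)(t)$.

{\bf Step 1:} We claim that there are $c_1\in(0,\ep_0]$ and $C_1\ge2$ such that, for all $\theta>0$ and $I=[t_1,t_2]$,
\begin{equation}\label{step}
E(t_1)\le\theta,\quad aL(\theta)\le c_1\qquad\Longrightarrow\qquad E\le C_1\theta\ \text{ on }I .
\end{equation}
Let $\mathcal F$ be the event that $\Delta\ge\ep_0$ somewhere in $I$. Let $\tau$ be the first such time, with $\tau=t_2$ outside $\mathcal F$. Put
\[
\vartheta=\ep_0^{-2}\max\Big\{\theta,\ \sup_{t\in I}\E\,\Delta(t\wedge\tau)^2\Big\}.
\]
Then $\theta\le\vartheta<\infty$ and $\PP(\mathcal F)\le\vartheta$. Outside $\mathcal F$ we have $X\le2a+\Delta(\tau)$. So Lemma \ref{tail} applies with $X_1=\Delta(\tau)$ and gives
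\begin{equation}\label{small}
G^{**}(\vartheta)\le\eta+C(\eta)c_1 .
\end{equation}
For all $t\in I$ we have, almost surely,
\begin{equation}\label{stop}
c_0\Delta(t\wedge\tau)^2\le\mathcal W(t)+C\Delta(t_1)^2+C\int_{t_1}^tg(t')\Delta(t'\wedge\tau)^2dt'+CG1_{\mathcal F}.
\end{equation}
Indeed, $\delta\sigma$ is bounded, so $\int_I|\delta\sigma\cdot\delta\dot p|\le CG$. If $\Delta(t_1)\ge\ep_0$, then $\tau=t_1$ and \eqref{stop} follows from $\mathcal W(t)\ge-CG$. Otherwise we apply Lemma \ref{local} at time $t\wedge\tau$. For $t>\tau$ we also use $\mathcal W(t)\ge\mathcal W(\tau)-CG$. This holds because the quadratic part of $\mathcal W$ is convex in $(\delta e,\delta p)$ and its gradient at time $\tau$ is bounded.

Since $\delta\dot p=\delta\dot e-\delta\dot\sigma/2\mu$,
\[
\mathcal W(t)=\frac1{4\mu}|\delta\sigma(t_1)|^2+\frac m2|\delta e(t)|^2+\int_0^t\delta\sigma\cdot\delta\dot e-\int_0^{t_1}\delta\sigma\cdot\delta\dot e .
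\]
Hence (ii) gives $\E\mathcal W(t)\le CE(t_1)$. Taking expectations in \eqref{stop} we obtain
\[
\vartheta\le C\theta+C\big(a+G^{**}(\vartheta)\big)\vartheta .
\]
By \eqref{small} we can choose first $\eta$ and then $c_1$ so small that $\vartheta\le2C\theta$ and $G^{**}(\vartheta)\le1$. Finally,
\[
E(t)\le2\,\E\Delta(t\wedge\tau)^2+C\,\E(G^21_{\mathcal F})\le C\vartheta .
\]
In the last inequality we used \eqref{G1} if $\vartheta\le1$, and $\E G^2\le Ca^2$ if $\vartheta>1$. This proves \eqref{step}.

{\bf Step 2:} Put $\theta_j=C_1^{-j}$. For $j\ge2$ we have $L(\theta_j)\le Cj\log j$, so $\sum_j1/L(\theta_j)=\infty$. Given $j_0$, we can therefore divide $[0,t_e]$ into consecutive intervals $I_{j_1},I_{j_1-1},\dots,I_{j_0+1}$ with $\int_{I_j}g\le c_1/L(\theta_j)$. We start from $E(0)=0\le\theta_{j_1}$ and apply \eqref{step} on each interval in turn. This gives $E\le\theta_{j_0}$ on $[0,t_e]$. Since $j_0$ is arbitrary, $E=0$.
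\end{pf}

\section{Compactness}
\begin{tw}\label{cpt}
Let $\mathcal B\subset\Omega$ be a ball and let $0\le\nu_k\to0$. Suppose that $(u^k,A^k,p^k,b^k)$ converges weakly to $(u,A,p,b)$ in $H^1(H^1\times H^1\times L^2\times L^2)$ over $\mathcal B$. Assume that $(e(u^k),p^k,b^k)(x,\cdot)$ is a $\nu_k$-path for a.e.\ $x$, with initial value independent of $k$. Assume further that $\sup_t\nu_k\|\dot p^k\|\to0$, and that $\dv T^k$ converges in $H^1(H^{-1}(\mathcal B))$. Then
\[
(e(u^k),p^k,b^k)\to(e(u),p,b)\quad\text{in }L^1(\mathcal B;C[0,t_e]),
\]
and the limit is a $0$-path for a.e.\ $x$.
\end{tw}
\begin{pf}
It suffices to prove this for a subsequence. There are fields $\Phi^k\to\Phi$ in $H^1(L^2)$ with $\dv\Phi^k=\dv T^k$, that is
\begin{equation}\label{eqk}
\dv(\Ab\nabla u^k-2\mu p^k)=\dv(\Phi^k+2\mu_cA^k).
\end{equation}

{\bf Step 1: a Young measure on paths.} Put $\xi^k=\int_0^t|\dot p^k|$ and $\gamma^k=\int_0^t|\nabla\dot u^k|$. The functions $Z^k=(\nabla u^k,p^k,b^k,\xi^k,\gamma^k)$ are bounded in $L^2(\mathcal B;H^1(0,t_e))$. Closed balls of $H^1(0,t_e)$ are compact in the space $\mathcal X$ of continuous paths. By Prokhorov's theorem and disintegration, a subsequence generates a Young measure $(\PP_x)_{x\in\mathcal B}$ on $\mathcal X$. We denote its variable by $Z=(U,p,b,\xi,\gamma)$ and put $e=\dev\sym U$. By lower semicontinuity, $\E_x\|Z\|_{H^1}^2<\infty$ for a.e.\ $x$.

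Let $\mathcal K_{N,j}$ be the closure in $\mathcal X$ of the set of all $Z$ such that $\|Z\|_{H^1}\le N$, $\xi=\int_0^t|\dot p|$, $\gamma=\int_0^t|\dot U|$, and $(e,p,b)$ is a $\nu$-path for some $\nu\le1/j$. Then $\int\PP_x(\mathcal X\setminus\mathcal K_{N,j})\,dx\le C/N^2$. Let $j\to\infty$ and then $N\to\infty$. By Lemma \ref{paths}(b), for a.e.\ $x$ and $\PP_x$-almost surely,
\[
(e,p,b)\ \text{is a $0$-path},\qquad\dot\xi=|\dot p|,\qquad\dot\gamma\ge|\dot U| .
\]
The initial value of $(e,p,b)$ is deterministic under $\PP_x$. Let $(\bar e,\bar p,\bar b)$ be a deterministic $0$-path with this initial value and with $\bar e=\E_xe$. It exists by Lemma \ref{paths}(c). We shall verify the assumptions of Theorem \ref{comp} for a.e.\ $x$.

{\bf Step 2: condition (ii).} Fix $t$. By \eqref{eqk},
\[
\dv\big(\kappa(\dv u^k)\id+2\mu_c\skw\nabla u^k\big)=\dv(\Phi^k+2\mu_cA^k-\sigma^k).
\]
The operator on the left is strongly elliptic by \eqref{null}. By Lemma \ref{paths}(a), the field on the right is the sum of a sequence bounded in $L^\infty$ and a sequence precompact in $L^2$. Interior $L^4$-estimates show that $\nabla u^k(t)$ is the sum of a sequence bounded in $L^4_{\rm loc}$ and a sequence precompact in $L^2$. Thus $|\nabla u^k(t)|^2$ and $|\sigma^k(t)|^2$ are locally equi-integrable, and the Young measure represents the weak limits of quadratic expressions in these fields.

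We apply the div-curl lemma \cite{Ta} to the products of $\nabla u^k(t')$ with $(\Ab\nabla u^k-2\mu p^k)(t)$ and with the divergence-free field $((\nabla u^k)^T-(\dv u^k)\id)(t)$. With $\delta U=U-\E_xU$ we get
\begin{gather}
\E_x\big[(\sigma+\kappa(\tr U)\id+2\mu_c\skw U)(t)\cdot\delta U(t')\big]=0,\label{dc1}\\
\E_x|\delta e(t)|^2=\E_x\big[|\skw\delta U(t)|^2+\tfrac23(\tr\delta U(t))^2\big].\label{dc2}
\end{gather}
For a.e.\ $x$ this holds for all rational $t,t'$, and by continuity for all $t,t'$. Since $\E_x\delta U=0$, we may subtract any deterministic function from the first factor in \eqref{dc1}. We differentiate in $t'$, put $t'=t$ and integrate. By \eqref{dc2} we have $\delta U(0)=0$, and therefore
\[
-2\,\E_x\int_0^t\delta\sigma\cdot\delta\dot e=\E_x\big[\kappa(\tr\delta U(t))^2+2\mu_c|\skw\delta U(t)|^2\big].
\]
Now (ii) follows from \eqref{dc2} and \eqref{mle}.

{\bf Step 3: conditions (i) and (iii).} We may assume that the functions
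\[
\int_0^{t_e}\big(|\nabla\dot u^k|^2+|\dot p^k|^2+|\nabla\dot A^k|^2\big)\,dt
\]
converge weakly-$*$ to a finite measure $\varpi$ on $\mathcal B$. Let $D$ be the unit ball and $Q=(-\frac12,\frac12)^3$. Almost every $x_0$ has the following three properties as $R\to0$:
\begin{itemize}
\item $\varpi(x_0+R\overline D)=O(R^3)$;
\item the mean of $\|\dot\Phi(x,\cdot)-\dot\Phi(x_0,\cdot)\|^2_{L^2(0,t_e)}$ over $x_0+RD$ tends to zero;
\item the means of $\PP_x$ over $x_0+RD$ and over $x_0+RQ$ converge narrowly to $\PP_{x_0}$.
\end{itemize}
Take $R_j\to0$. For $y\in D$ put
\[
v_j(y,t)=R_j^{-1}\dot u^{k_j}(x_0+R_jy,t),\qquad P_j(y,t)=\dot p^{k_j}(x_0+R_jy,t),
\]
and let $F_j$ be $(\dot\Phi^{k_j}+2\mu_c\dot A^{k_j})(x_0+R_jy,t)$ minus its mean over $D$. If $k_j$ grows fast enough, then:
\begin{itemize}
\item $\nabla v_j$ and $P_j$ are bounded in $L^2(D\times(0,t_e))$, and $\sup_t\nu_{k_j}\|P_j\|\to0$;
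\item $F_j\to0$ in $L^2(D\times(0,t_e))$, where Poincar\'e's inequality is used for $\dot A^{k_j}$;
\item the laws of $Z^{k_j}(x_0+R_j\,\cdot)$ on $D$ and on $Q$ both converge narrowly to $\PP_{x_0}$.
\end{itemize}
Along a subsequence, $g_j=\|\nabla v_j\|+\|P_j\|+\|F_j\|+|\dot{\bar e}|+|\dot{\bar p}|$ converges weakly in $L^2(0,t_e)$ to some $g$, which satisfies (i).

By \eqref{eqk} and \eqref{rate}, Theorem \ref{tv} applies to $v_j,P_j,F_j,g_j$ and $\omega_j=|F_j|$ on any interval $I=[t_1,t_2]$, and $\|W_j\|\to0$. The functions $X_j$ and $G_j$ are bounded in $L^2$. On $D$ and on $Q$ they converge in law to
\[
X=a+\xi(t_2)-\xi(t_1),\qquad G=X+\gamma(t_2)-\gamma(t_1).
\]
Their rearrangements therefore converge almost everywhere and in $L^1(0,1)$. Passing to the limit in \eqref{R1}, with Fatou's lemma, and in \eqref{R2}, we obtain (iii).

{\bf Step 4:} By Theorem \ref{comp}, for a.e.\ $x$ the law of $(e,p,b)$ under $\PP_x$ is the Dirac mass at a $0$-path. This means that $(e(u^k),p^k,b^k)$ converges in measure, as a function with values in $C[0,t_e]$. The sequence is bounded in $L^2(\mathcal B;C[0,t_e])$, so it converges in $L^1$. The limit coincides with the weak limit.
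\end{pf}

\section{Proof of the Main Theorems}

\subsection*{Proof of Theorem \ref{mixed}}
{\bf Part (a).} By Theorems \ref{yos} and \ref{energy} there is a sequence $\nu_k\to0$ along which $(T^k,A^k)$ converges weakly in $H^1(L^2\times H^1)$, and $(u^k,p^k,b^k)$ converges weakly in $H^1(H^1\times L^2\times L^2)$ over every admissible $\Omega'$. Equation \eqref{weak} and the Dirichlet and initial conditions pass to the limit. Theorem \ref{cpt}, applied on balls compactly contained in $\Omega$, gives the last two relations of \eqref{sys}.

The bound for $\int_0^{t_e}\|\dot u\|^2_{W^{1,1}(\Omega')}dt$ does not depend on $\Omega'$, so $u\in H^1(W^{1,1}(\Omega))$. Since $\dot p=e(\dot u)-\dot\sigma/2\mu$ and $|\dot b|\le2c|\dot p|$, we have $p,b\in H^1(L^1)$.

Conversely, any strong solution satisfies $|b|\le c/d$, as in Lemma \ref{paths}(a). Hence $T(t)$ represents $\ell(t)$ and $|\dev\sym T|=|\sigma|\le\KK+c/d$.

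\medskip\noindent
{\bf Part (b).} Suppose that a load satisfies
\begin{equation}\label{dual}
|\langle\ell,v\rangle|\le\alpha_1\|e(v)\|_1+\alpha_2\|\nabla v-e(v)\|\qquad\text{for all }v\in V .
\end{equation}
By the Hahn-Banach theorem in $L^1(\Omega;\Sd)\times L^2(\Omega;\Sd^\perp)$, it is represented by $\rho_1+\rho_2$, where $\rho_1$ is $\Sd$-valued with $\|\rho_1\|_\infty\le\alpha_1$, and $\rho_2$ is $\Sd^\perp$-valued with $\|\rho_2\|\le\alpha_2$. The Sobolev and trace inequalities in $W^{1,1}$ give
\[
|\langle\ell,v\rangle|\le C\big(\|f\|_3+\|g_N\|_{L^\infty(\Gamma_N)}\big)\|\nabla v\|_1 .
\]
So $(f,g_N)\mapsto\ell$ is a bounded linear map from $L^3\times L^\infty$ to $\Z$.

It remains to show that, for $f\in L^3$ and continuous $g_N$, \eqref{dual} holds for every $\alpha_1>0$ with a suitable $\alpha_2$. We use a duality argument of Runge type, based on the following unique continuation property:
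\begin{equation}\label{uc}
\begin{gathered}
\text{if $v_k$ is bounded in $W^{1,1}(\Omega)$, $v_k=0$ on $\Gamma_D$, and $\dv v_k,\ \curl v_k\to0$ in $L^1$,}\\
\text{then $v_k\to0$ in $L^1$.}
\end{gathered}
\end{equation}
To see this, extend $v_k$ by zero to $\Omega\cup B$, where $B$ is a ball centred on $\Gamma_D$ with $B\cap\partial\Omega\subset\Gamma_D$. The sequence is precompact in $L^1$. Any limit is free of divergence and curl, hence harmonic in the connected set $\Omega\cup B$. It vanishes on $B\setminus\overline\Omega$, and so it is zero.

If \eqref{dual} fails for some $\alpha_1>0$ and every $\alpha_2$, there are $v_k\in V$ with
\[
1=\langle\ell,v_k\rangle\ge\alpha_1\|e(v_k)\|_1+k\|\nabla v_k-e(v_k)\| .
\]
By \eqref{uc}, $v_k\to0$ in $L^1$ and weakly in $L^{3/2}$, so $\int f\cdot v_k\to0$. For every smooth function $\psi$,
\[
\int_{\partial\Omega}\psi\,v_k\cdot\nn=\int_\Omega\dv(\psi v_k)\to0,\qquad\int_{\partial\Omega}\psi\,\nn\times v_k=\int_\Omega\curl(\psi v_k)\to0 .
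\]
The traces are bounded in $L^1(\partial\Omega)$, so these limits hold for continuous $\psi$ as well. We extend $g_N$ continuously to $\partial\Omega$ and write $g_N\cdot v_k=(g_N\cdot\nn)(v_k\cdot\nn)+(\nn\times g_N)\cdot(\nn\times v_k)$. It follows that $\langle\ell,v_k\rangle\to0$, a contradiction.

\medskip\noindent
{\bf Part (c).} Choose coordinates in which $0\in\Gamma_N$ and $\nn(0)=\ee=(0,0,1)$. Let $g_N=\nn$ for $x_1>0$ and $g_N=0$ otherwise. By the proof of (b), $\Lambda(\ell)<\infty$. Let $\phi$ be a cut-off function which equals $1$ near $0$ and vanishes near $\partial\Omega\setminus\Gamma_N$. For small $R>0$ put
\[
v_R(x)=R\,\phi(x)\,\nabla\partial_1|x-R\ee|^{-1}\in V .
\]
On $\overline\Omega$ we have $|x-R\ee|\ge\frac13(|x|+R)$, so $\|\nabla v_R\|_1\le C$. Where $\phi=1$, the field $v_R$ is the gradient of a harmonic function, and thus $\|\nabla v_R-e(v_R)\|\le CR$. For every $\rho$ representing $\ell$ we conclude that
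\[
\limsup_{R\to0}|\langle\ell,v_R\rangle|\le C\|\dev\sym\rho\|_\infty .
\]
On the other hand, the substitution $x=Ry$ and dominated convergence give
\[
\langle\ell,v_R\rangle\to\int_{\{y_1>0,\ y_3=0\}}\partial_1\partial_3|y-\ee|^{-1}dy_1dy_2=-\int_\R(1+y_2^2)^{-3/2}dy_2=-2 .
\]
Hence $\Lambda(\ell)>0$. For the traction $g_N\log(1/|x|)$ the same computation gives $\langle\ell,v_R\rangle=(-2+o(1))\log(1/R)$, so that $\Lambda(\ell)=\infty$.

\medskip\noindent
{\bf Part (d).} We keep the coordinates and the function $\phi$. Now $\Omega\subset\{x_3<0\}$. The field
\[
z(x)=\int_0^\infty\tau^{1/2}\,\nabla|x-\tau\ee|^{-1}\,d\tau
\]
is smooth on $\{x_3\le0\}\setminus\{0\}$ and free of divergence and curl. Its gradient is $\Sd$-valued and homogeneous of degree $-\frac32$. An integration by parts shows that on this set
\[
\partial_3z_3=\frac12\int_0^\infty\tau^{-1/2}(\tau-x_3)|x-\tau\ee|^{-3}d\tau>0 .
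\]
Therefore $z\in W^{1,1}(\Omega)\setminus H^1(\Omega)$, and $n^0=\nabla z/|\nabla z|$ satisfies $\inf_\Omega n^0_{33}>0$. We choose
\begin{gather*}
\sigma^0=\Big(\KK+\frac cd\Big)n^0,\qquad b^0=\frac cd\,n^0,\qquad p^0=-\frac{\sigma^0}{2\mu},\\
f=-\dv\sigma^0\in L^2,\qquad g_N=\sigma^0\nn,\qquad w=t(1-\phi)z,\qquad A_D=0 .
\end{gather*}
Then $u(0)=0$, $A(0)=0$, and \eqref{init} holds. By (b), the load represented by a constant matrix has $\Lambda=0$. Since $\|n^0-\alpha\dev(\ee\otimes\ee)\|_\infty<1$ for small $\alpha>0$, condition \eqref{safe} holds.

Suppose that an $L^2$-strong solution exists. The computation leading to \eqref{basic} gives $Y^2\le\int\dot T\cdot\nabla((1-\phi)z)$. The field $T(t)-T(0)$ represents the zero load, and its $\Sd$-component is bounded. We test it with $\phi\,z(\cdot-R\ee)\in V$ and let $R\to0$. This shows that $\int(T(t)-T(0))\cdot\nabla(\phi z)=0$. Hence
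\[
\int_0^tY^2\le\int_\Omega(T(t)-T(0))\cdot\nabla z=\int_\Omega(\sigma(t)-\sigma^0)\cdot n^0\,|\nabla z|\le0 ,
\]
because $|\sigma|\le\KK+c/d$. So $Y=0$, which implies $\dot A=0$, $\dv\dot u=0$ and $\curl\dot u=0$. As $\dot u=z$ on $\Gamma_D$, \eqref{uc} gives $\dot u=z\notin H^1(\Omega)$, a contradiction.\hfill$\Box$

\subsection*{Proof of Theorem \ref{dir}}
{\bf Part (a).} This follows from Theorem \ref{yos} and the next lemma, with $\mathfrak D$ as in Theorem \ref{uni}.

\begin{lem}\label{closed}
Let $0\le\nu_k\to0$ and $(f^k,g_D^k)\to(f,g_D)$ in $\mathfrak D$. Any sequence of $\nu_k$-solutions for the loads $(f^k,g_D^k)$ has a subsequence which converges in $C(H^1\times H^1\times L^2\times L^2)$ to an $L^2$-strong solution for $(f,g_D)$.
\end{lem}
\begin{pf}
By Theorem \ref{energy} a subsequence converges weakly in $H^1(H^1\times H^1\times L^2\times L^2)$, and $\sup_t\nu_k\|\dot p^k\|\to0$. By Theorem \ref{cpt} the limit is an $L^2$-strong solution, and $(\sigma^k,b^k)$ converges in $C(L^1(\mathcal B))$ for every ball $\mathcal B\subset\Omega$. The functions $\sigma^k-\nu_k\dot p^k$ and $b^k$ are uniformly bounded, so the convergence holds in $C(L^2(\Omega))$. Equation \eqref{weak} and the coercivity of $\Q$ now give the convergence of $(u^k,A^k)$ in $C(H^1\times H^1)$. Finally, $p^k=e(u^k)-\sigma^k/2\mu$.
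\end{pf}

\noindent
{\bf Part (b).} We first show that the infimum $m$ is attained at a pair $(v,B)$ which is smooth on $\overline\Omega$. If $m=\frac32\kappa$, we take $v=\nabla\varphi$ with $\varphi\in C_c^\infty$ and $B=0$. Otherwise we use \eqref{null} to write $\Q(v,B)-m\|e(v)\|^2=\Q_1+\Q_2$, where
\begin{align*}
\Q_1&=(2\mu_c-m)\|\skw\nabla v\|^2+(\kappa-\tfrac23m)\|\dv v\|^2+2l_c\|\nabla B\|^2,\\
\Q_2&=2\mu_c\int_\Omega|B|^2-2B\cdot\skw\nabla v .
\end{align*}
By \eqref{mle} the form $\Q_1$ is coercive, and $\Q_2$ is weakly continuous. A weak limit of a minimizing sequence with $\|e(v_k)\|=1$ therefore satisfies $\Q_2<0$ and $\Q_1+\Q_2\le0$. So it has $v\ne0$ and is a minimizer. Its Euler-Lagrange system is strongly elliptic, and the minimizer is smooth. In both cases
\begin{equation}\label{eig}
\Q(v,B;v',B')=m\int_\Omega e(v)\cdot e(v')\qquad\text{for all }(v',B')\in H^1_0\times H^1_0 .
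\end{equation}

Choose a measurable $n^0:\Omega\to\Sd$ with $|n^0|=1$ and $e(v)=|e(v)|n^0$. Put
\[
f=tv,\qquad b^0=\beta_*n^0,\qquad\sigma^0=(\KK+\beta_*)n^0 .
\]
Since $\Q$ is coercive, there is $(u^0,A^0)\in H^1_0\times H^1_0$ which solves \eqref{weak} with $\sigma=\sigma^0$ and $\ell=0$. With $p^0=e(u^0)-\sigma^0/2\mu$, condition \eqref{init} holds.

Suppose that an $L^2$-strong solution exists. Let $[\,\cdot\,]$ denote the increment from time $0$ to time $t$, and let $\xi=\int_0^t|\dot p|$. We test \eqref{weak} with $(v,B)$ and use \eqref{eig} and $e=p+\sigma/2\mu$:
\[
t\|v\|^2=\int_\Omega[\sigma+me]\cdot e(v)=\Big(1+\frac m{2\mu}\Big)\int_\Omega[s+b+hp]\cdot n^0\,|e(v)| .
\]
Here $[s]\cdot n^0\le0$, because $s(0)=\KK n^0$. Moreover $|b|\le\beta_*$ and $c+h=d\beta_*$, so
\[
(\dot b+h\dot p)\cdot n^0\le|\dot p|\,(c+h-d\,b\cdot n^0)=-d\,|\dot p|\,[b]\cdot n^0\le C\xi\dot\xi .
\]
Since $e(v)$ is bounded, we obtain
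\[
t\|v\|^2\le C\|\xi(t)\|^2\le Ct\int_0^t\|\dot p\|^2 .
\]
This is impossible for small $t$.\hfill$\Box$

\subsection*{Proof of Theorem \ref{uni}}
{\bf Part (a).} Let $(\bar u,\bar A,\bar p,\bar b)$ be the solution with the additional regularity, and let $(u,A,p,b)$ be any $L^2$-strong solution. We apply Theorem \ref{comp} on $\Omega$ with normalized Lebesgue measure and
\[
g=C\big(\|e(\dot{\bar u})\|_\infty+\|\nabla\dot u\|+\|\nabla\dot{\bar u}\|\big)\in L^1(0,t_e).
\]
Condition (i) follows from Lemma \ref{paths}(a).

Testing the difference of the equations \eqref{weak} with $(\delta\dot u,\delta\dot A)$ gives
\[
-2\int_0^t\!\!\int_\Omega\delta\sigma\cdot\delta\dot e=\Q(\delta u(t),\delta A(t)).
\]
Since $\delta A$ minimizes $\Q(\delta u,\cdot)$ over $H^1_0$, we have
\[
m\|\delta e\|^2\le\Q(\delta u,\delta A)\le\Q(\delta u,0)\le C\|\delta e\|^2
\]
by \eqref{m} and \eqref{null}. This is (ii).

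For (iii) we use Theorem \ref{tv} with $D=\Omega$, $\nu=0$, $\omega=0$ and
\[
v=\delta\dot u,\qquad P=\dot p,\qquad F=2\mu_c\,\delta\dot A-2\mu\dot{\bar p}.
\]
The third equation of \eqref{sys} gives $\|\delta\dot A\|_\infty\le C\|\delta\dot A\|_{H^2}\le C\|\nabla v\|$, so \eqref{tv1} holds. Inequality \eqref{tv2} follows from \eqref{rate}. We cover $\Omega$ by finitely many bi-Lipschitz images $Q_i\subset\Omega$ of a cube. For $G\ge0$ we have $G^{**}\le\sum_i(G|_{Q_i})^{**}$, and the same holds for $G^2$. So \eqref{R1} and \eqref{R2} imply (iii).

Theorem \ref{comp} shows that $p=\bar p$ and $b=\bar b$. Hence the two solutions coincide.

\medskip\noindent
{\bf Part (b).} Lemma \ref{closed} with $\nu_k=0$ gives the statement on convergence. It also shows that the diameter of the set of solutions in $C(H^1\times H^1\times L^2\times L^2)$ is an upper semicontinuous function on $\mathfrak D$. The set where this function vanishes is therefore a $G_\delta$. We have to prove that it is dense.

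First, a $0$-path is determined by $e$ and its initial value. This is Theorem \ref{comp} for a one-point probability space, with $g=|\dot e|+|\dot p|+|\dot{\bar p}|$ and $G=2a$. Next, the path depends continuously in $H^1(0,t_e)$ on $e\in H^1(0,t_e)$ and on the initial value. Indeed, if these converge, the paths converge uniformly and weakly in $H^1$, by Lemma \ref{paths}(a), (b) and uniqueness. By \eqref{rate},
\[
\int_0^{t_e}\Big(2\mu+c-\frac d{\KK}\,b^k\cdot s^k\Big)|\dot p^k|^2=2\mu\int_0^{t_e}\dot e^k\cdot\dot p^k ,
\]
and the same identity holds for the limit. The weights converge uniformly and are at least $2\mu+H_0>0$. So $\dot p^k$ converges strongly in $L^2$, and then so does $\dot b^k$.

Now let $(f,g_D)\in\mathfrak D$, and let $(u,A,p,b)$ be an $L^2$-strong solution. Choose $v^k\in C^\infty(\overline\Omega\times[0,t_e])$ with $v^k\to\dot u$ in $L^2(0,t_e;H^1)$, and put $u^k=u(0)+\int_0^tv^k$. For a.e.\ $x$ let $(e(u^k),p^k,b^k)$ be the $0$-path with $(p^k,b^k)(0)=(p^0,b^0)$. By the continuity just proved, the bound $|\dot p^k|\le C|e(v^k)|$ and dominated convergence, $p^k\to p$ in $H^1(L^2)$.

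Let $A^k$ solve the third equation of \eqref{sys} for $u^k$ with boundary value $A_D$, and define $T^k$ by the second equation. Then $T^k\to T$ in $H^1(L^2)$ and $T^k(0)=T(0)$. The loads $(-\dv T^k,u^k|_{\partial\Omega})$ belong to $\mathfrak D$ and converge to $(f,g_D)$. Each of them has a solution with bounded $e(\dot u^k)$, which is unique by (a).\hfill$\Box$

\end{document}
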